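\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\sign}{\operatorname{sign}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\br}[1]{\left\langle #1\right\rangle}

\begin{document}
\title[Lattice integrals and the four-loop $\beta$-function]{Evaluation of a family of lattice integrals and the four-loop $\beta$-function of the $N$-vector model}
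\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate, with proofs, the twelve lattice integrals which enter the four-loop renormalization group functions of the $N$-vector model on the square lattice. The values are expressed through $\pi$, $\zeta(3)$, $L(\chi_{-3},2)$ and one combination of trilogarithms. As a consequence, we obtain a closed form for the four-loop coefficient of the $\beta$-function, which Caracciolo and Pelissetto computed numerically in 1995.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}
For $k\in\R^2$, put $\hat k_\mu=2\sin(k_\mu/2)$ and $\hat k^2=\hat k_1^2+\hat k_2^2$, and let $\int_k$ denote the mean value over $k\in[-\pi,\pi]^2$. The \textit{one-loop integral} of the square lattice with numerator $P$ and regulator $h\ge0$ is the function of $k$ given by
\[
\br{P}_h=\int_q\frac{P(q,r)}{(\hat q^2+h)(\hat r^2+h)},\qquad r=k-q.
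\]
We omit the subscript when $h=0$. The numbers studied in this article are built from such functions. Greek indices run over $\{1,2\}$.

\begin{definition}\label{D:const}
Let $e_\mu=\hat q_\mu\hat r_\mu$, $E_\mu=\br{e_\mu}$, $E_{\mu\nu}=\br{e_\mu e_\nu}$, $F=\langle\hat k^2-\hat q^2-\hat r^2\rangle$ and
\[
H_{\mu\nu}=\int_q\frac{\hat q_\mu\hat q_\nu}{(\hat q^2)^2}\biggl(\frac{\hat r_\mu\hat r_\nu}{\hat r^2}-\frac{\hat k_\mu\hat k_\nu}{\hat k^2}\biggr),\qquad I(h)=\int_q\frac1{\hat q^2+h}.
\]
Define ten convergent integrals by
\begin{align*}
G_1&=-\frac14\int_k\frac{\hat k_1^4+\hat k_2^4}{(\hat k^2)^2}F, &
J&=\int_k\sum_{\mu,\nu}E_{\mu\nu}^2,\qquad K=\int_kF^2,\\
L_1&=\int_k\sum_{\mu,\nu}E_{\mu\nu}H_{\mu\nu}, &
V_1&=\int_k(E_1^2+E_2^2),\\
V_3&=\int_k\frac{\hat k_1^4+\hat k_2^4}{(\hat k^2)^2}F^2, &
V_4&=-\int_k\frac1{\hat k^2}\sum_{\mu,\nu}\br{\hat r_\mu^2\sin q_\nu}^2,\\
V_5&=\int_k\frac{\sin^2k_1+\sin^2k_2}{\hat k^2}(E_1^2+E_2^2), &
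V_6&=\int_k\frac F{\hat k^2}\sum_\mu\hat k_\mu^2\cos\frac{k_\mu}2\,E_\mu,
\end{align*}
\[
V_2=\int_k\frac F{\hat k^2}\sum_\mu\br{\biggl(\frac{\hat k_\mu^2}{2\hat k^2}+\frac{\hat q_\mu^2}{\hat q^2}\biggr)\Bigl((\hat q_\mu^2+\hat r_\mu^2)\hat k^2-(\hat q^2+\hat r^2)\hat k_\mu^2\Bigr)},
\]
and two limits by
\begin{align*}
R&=\lim_{h\to0}h\int_k\frac{\br1_h}{\hat k^2+h},\\
\widehat W_2&=\lim_{h\to0}\biggl[\int_k\frac{\sum_{\mu,\nu}\br{\sin q_\mu\sin r_\nu}_h^2}{\hat k^2+h}-\frac{I(h)^3}6+\Bigl(\frac18-\frac1{8\pi}\Bigr)I(h)^2\\
&\hspace{5cm}-\Bigl(\frac1{32}-\frac1{16\pi}+\frac1{16\pi^2}-\frac R2\Bigr)I(h)\biggr].
\end{align*}
\end{definition}

These are the integrals of \cite[App.~A.1]{CP}, where the three-loop ones are written in terms of four momenta with sum zero. We have only grouped those momenta into two pairs.

The constants come from the $N$-vector model, or $O(N)$ $\sigma$-model, with nearest-neighbour interaction on $\Z^2$. Its $\beta$-function is a formal series $-\sum_{j\ge1}\beta_jT^{j+1}$ in the temperature, which governs the predicted growth of the correlation length as $T\to0$. Put $n=N-2$. The coefficients $\beta_1=n/2\pi$ and $\beta_2=n/4\pi^2$ are universal, whereas the later ones depend on the lattice. Falcioni and Treves \cite{FT} found $\beta_3$, which reads \cite[Eq.~(2.18)]{CP}
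\begin{equation}\label{E:b3}
\beta_3=\frac n{(2\pi)^3}\Bigl[\Bigl(\frac12+\frac{\pi^2}8-4\pi^2G_1\Bigr)n+1+\frac\pi2-\frac{5\pi^2}{24}\Bigr].
\end{equation}
Caracciolo and Pelissetto \cite[Eq.~(2.29)]{CP} then obtained
\begin{equation}\label{E:b4}
\begin{split}
\beta_4=\frac n{2\pi}\Bigl\{&\frac{2n-3}{96}+\frac{n^2+1}{32\pi}+\frac{n+2}{16\pi^2}+\frac{5n+1}{16\pi^3}+\frac{73n-18}{96\pi^3}\zeta(3)\\
&-\frac{n(n+3\pi)}{2\pi}G_1-\frac{n(3-\pi)}\pi R+\frac{n-4}{24}J-\frac n3L_1+\frac{n(n-1)}8(K-2V_3)\\
&+\frac n2\bigl(2V_1+nV_2+4V_4-2V_5-2V_6-16W_2\bigr)\Bigr\},
\end{split}
\end{equation}
where, after a correction by All\'es, Caracciolo, Pelissetto and Pepe \cite{ACPP},
\[
W_2=\widehat W_2+\frac{85\,\zeta(3)}{2304\,\pi^3}.
\]

The limit $R$ is a continuum integral whose value is well known. The other eleven constants were computed numerically in \cite{CP}. Shin \cite{Shin} recomputed them by the coordinate space method of L\"uscher and Weisz \cite{LW} and detected errors in the earlier table. His values are reproduced in Table~\ref{Ta:num}. Later, Veretin \cite{Veretin} reached a precision high enough to guess closed forms with the integer relation algorithm PSLQ. As far as we know, his relations have not been proved, and the integral $K$ has remained without even a conjectural evaluation.

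\begin{table}[ht]
\centering\def\arraystretch{1.15}
\begin{tabular}{|c|l||c|l|}
\hline
$G_1$ & $0.04616362923(1)$ & $V_2$ & $-0.0011381683(1)$\\ \hline
$R$ & $0.014842965985741(1)$ & $V_3$ & $\phantom{-}0.07243631946(1)$\\ \hline
$J$ & $0.136619772367581(1)$ & $V_4$ & $-0.002624929(1)$\\ \hline
$K$ & $0.09588764425(1)$ & $V_5$ & $\phantom{-}0.0100630371(1)$\\ \hline
$L_1$ & $0.002933289310(1)$ & $V_6$ & $\phantom{-}0.017506946(1)$\\ \hline
$V_1$ & $0.016961078576(1)$ & $W_2$ & $\phantom{-}0.0021225468(1)$\\ \hline
\end{tabular}
\medskip
\caption{Numerical values from \cite[Tab.~1 and footnote~1]{Shin}}
\label{Ta:num}
\end{table}

Our aim is to evaluate all twelve constants rigorously. Let $L_{-3}=L(\chi_{-3},2)$, where $\chi_{-3}$ is the nontrivial character modulo $3$, and let
\[
\Omega=2\int_0^1\frac{\log s\,\log(1-s+s^2)}{1+s^2}\di s=0.26916714\ldots.
\]

\begin{theorem}\label{T:Main}
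The ten convergent integrals have the values
\begin{align*}
G_1&=\frac1{48}+\frac1{4\pi^2}, & V_2&=-\frac1{12\pi}+\frac{7\zeta(3)+9L_{-3}-6}{12\pi^3},\\
J&=\frac2\pi-\frac12, & V_3&=\frac1{3\pi}-\frac18+\frac{28\zeta(3)+27L_{-3}-24+12\Omega}{12\pi^3},\\
K&=\frac2{3\pi}-\frac18+\frac\Omega{\pi^3}, & V_4&=-\frac{13\zeta(3)}{192\pi^3},\\
L_1&=\frac1{16\pi}-\frac{7\zeta(3)}{16\pi^3}, & V_5&=\frac1{12\pi}-\frac1{16}+\frac{19\zeta(3)}{16\pi^3},\\
V_1&=\frac{7\zeta(3)}{16\pi^3}, & V_6&=\frac1{6\pi}-\frac1{16}+\frac{7\zeta(3)+6\Omega}{12\pi^3}.
\end{align*}
\end{theorem}

The proof occupies Section~\ref{S:main}. It rests on an elementary formula for one of the one-loop integrals, valid for every $k$ and with an anisotropy parameter. Integrals containing a squared propagator are reached by differentiating this formula. The value of $G_1$ already settles the three-loop case.

\begin{corollary}
The coefficient \eqref{E:b3} equals
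\[
\beta_3=\frac n{(2\pi)^3}\Bigl[\Bigl(\frac{\pi^2}{24}-\frac12\Bigr)n+1+\frac\pi2-\frac{5\pi^2}{24}\Bigr].
\]
\end{corollary}

The limit $\widehat W_2$ requires a separate analysis of small momenta, which is carried out in Section~\ref{S:IR}. The known value of $R$ is recovered along the way.

\begin{theorem}\label{T:W2}
Both limits in Definition~\ref{D:const} exist, and
\[
R=\frac{3L_{-3}}{16\pi^2},\qquad \widehat W_2=\frac1{128\pi^3}\Bigl(\frac{149}{18}\zeta(3)+3\pi L_{-3}-4\pi-2\Bigr).
\]
\end{theorem}

In Section~\ref{S:trilog} we reduce $\Omega$ to the trilogarithm $\Li_3(z)=\sum_{j\ge1}z^j/j^3$. This leads to a formula for the four-loop coefficient in which no integral is left.

\begin{theorem}\label{T:beta}
The coefficient \eqref{E:b4} equals $\beta_4=n(B_2n^2+B_1n+B_0)/(2\pi)^4$, where
\begin{align*}
B_2&=1-\frac{\pi^2}6+\frac{\pi^3}8-\frac73\zeta(3)-\frac32L_{-3}-\Omega,\\
B_1&=-\frac12-\frac\pi2-\frac{3\pi^2}2+\frac{5\pi^3}8-\frac{19}3\zeta(3)-3\Omega,\\
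B_0&=\frac12+\pi-\frac{29\pi^2}{12}+\frac{5\pi^3}{12}-\frac32\zeta(3).
\end{align*}
Moreover, with $\rho=2\sin(\pi/12)$,
\begin{equation}\label{E:Omega}
\begin{split}
\Omega={}&2\Im\Bigl(\Li_3(\rho e^{\pi i/12})+2\Li_3(\rho e^{\pi i/4})-\Li_3(\rho e^{5\pi i/12})+2\Li_3(\rho e^{3\pi i/4})\Bigr)\\
&-\frac{5\pi}{12}\log^2\rho-\frac{235\pi^3}{5184}.
\end{split}
\end{equation}
\end{theorem}

We take the diagrammatic formulas \eqref{E:b3} and \eqref{E:b4} from the literature and do not rederive them. Theorems~\ref{T:Main} and~\ref{T:W2} and the identity \eqref{E:Omega} do not depend on them. No numerical computation is used in the proofs.

\section{Proof of Theorem~\ref{T:Main}}\label{S:main}
The argument has two parts. We first express the one-loop integrals through a single elementary function, evaluated at two arguments $x$ and $y$. We then use $x$ and $y$ as coordinates for the integration over $k$.

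Let $c_\mu=\cos(k_\mu/2)$, $s_\mu=\sin(k_\mu/2)$ and
\[
a=\frac{c_1+c_2}2,\quad b=\frac{c_1-c_2}2,\quad \delta=1-a^2-b^2=\frac{\hat k^2}8,\quad x=\frac a{\sqrt\delta},\quad y=\frac b{\sqrt\delta}.
\]
We assume $ab\delta\ne0$, which excludes only a null set. Put $w_q=(\hat q_2^2-\hat q_1^2)/\hat q^2$ and $w=w_k$. Then
\begin{equation}\label{E:basic}
w=2xy,\qquad \delta^{-1}=1+x^2+y^2,\qquad s_1^2=\delta(1-w),\qquad s_2^2=\delta(1+w).
\end{equation}
A tilde denotes the effect of replacing $k_2$ by $k_2+2\pi$. This operation changes the signs of $c_2,s_2,e_2$, and it exchanges $a$ with $b$ and $x$ with $y$.

We write $x=\sinh(t/2)$ and abbreviate $C=\cosh t$, $S=\sinh t$, $\tau=\tanh(t/2)$. A prime denotes differentiation in $t$. Define
\begin{equation}\label{E:p}
p=\int_0^1\frac{\di z}{1+x^2(1-z^2)}=\frac tS,\qquad U=x^2p=\frac{t\tau}2,\qquad A=\int_0^a\frac{\di z}{1-b^2-z^2}=\frac{ap}\delta.
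\end{equation}
As a function of $a$ and $b$, the last integral satisfies
\begin{equation}\label{E:dA}
\frac{\partial A}{\partial a}=\frac1\delta,\qquad \frac{\partial A}{\partial b}=\frac b{1-b^2}\Bigl(A+\frac a\delta\Bigr)=\frac{xy(1+p)}{\delta(1+x^2)}.
\end{equation}

\subsection{The inner integration}
The next lemma uses two classical devices. One is the factorization of the symbol of the Laplacian through the symbol of Kasteleyn's dimer operator \cite{Kasteleyn}. The other is the passage to diagonal coordinates, familiar from the computation of the potential kernel of $\Z^2$ \cite{Spitzer}. The special case $\epsilon=0$, $k_1=k_2$ is \cite[Eq.~(A.102)]{CP}.

\begin{lemma}\label{L:key}
Let $|\epsilon|<1$ and $\lambda=\sqrt{1-\epsilon^2}$. Then
\begin{equation}\label{E:key}
\br{\frac{(1-\epsilon)e_1+(1+\epsilon)e_2}{(1+\epsilon w_q)(1+\epsilon w_r)}}=-\frac1{2\pi}\int_0^{\lambda a}\frac{\di z}{1-(b-\epsilon a)^2-z^2}.
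\end{equation}
\end{lemma}
\begin{proof}
Let $Q(q)=\sqrt{1-\epsilon}\,\hat q_1+i\sqrt{1+\epsilon}\,\hat q_2$. Since $|Q(q)|^2=\hat q^2(1+\epsilon w_q)$, the left-hand side is the mean of the integrable, $2\pi$-periodic function $\Re\bigl(1/(Q(q)\overline{Q(r)})\bigr)$.

Write $k=2(\phi+\psi,\phi-\psi)$, so that $a=\cos\phi\cos\psi$ and $b=-\sin\phi\sin\psi$. We compute the mean by setting $q=(\xi+2\sigma,\xi-2\sigma)$ with $\xi=\phi+\vartheta$, and averaging over $\vartheta\in[0,2\pi]$ and $\sigma\in[0,\pi]$. Choose $\gamma$ with $\sqrt{1-\epsilon}+i\sqrt{1+\epsilon}=\sqrt2e^{i\gamma}$. Then $e^{2i\gamma}=-\epsilon+i\lambda$ and
\[
Q(q)=\sqrt8\Bigl(e^{i\gamma}\sin\frac\xi2\cos\sigma+e^{-i\gamma}\cos\frac\xi2\sin\sigma\Bigr).
\]
The same formula, with $(\xi,\sigma)$ replaced by $(\phi-\vartheta,\psi-\sigma)$, gives $Q(r)$. Thus $Q(q)/\sqrt8$ and $\overline{Q(r)}/\sqrt8$ are linear forms $u_j\cos\sigma+v_j\sin\sigma$, $j=1,2$, whose coefficients satisfy
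\begin{gather*}
\Im(u_1\bar v_1)=\frac\lambda2\sin(\phi+\vartheta),\qquad \Im(u_2\bar v_2)=\frac\lambda2\sin(\phi-\vartheta),\\
u_1v_2-u_2v_1=-(\eta+i\lambda\cos\psi\sin\vartheta),\qquad \eta=\sin\psi\cos\phi-\epsilon\cos\psi\sin\phi.
\end{gather*}
Let $\varsigma_j=\sign\Im(u_j\bar v_j)$, which is nonzero for almost all $\vartheta$. By the substitution $z=\tan\sigma$ and the residue theorem, the mean over $\sigma$ of the reciprocal of the product of the two forms is
\[
\frac1\pi\int_{-\infty}^\infty\frac{\di z}{(u_1+v_1z)(u_2+v_2z)}=
\begin{cases}0&\text{if }\varsigma_1=\varsigma_2,\\ 2i\varsigma_1/(u_1v_2-u_2v_1)&\text{if }\varsigma_1=-\varsigma_2.\end{cases}
\]
The second case occurs exactly when $|\cos\vartheta|<|\cos\phi|$, and then $\varsigma_1=\sign(\cos\phi\sin\vartheta)$. Hence the left-hand side of \eqref{E:key} equals
\[
-\frac{\sign(\cos\phi)}{4\pi}\int_{\substack{0<\vartheta<\pi\\|\cos\vartheta|<|\cos\phi|}}\frac{\lambda\cos\psi\sin\vartheta\di\vartheta}{\eta^2+\lambda^2\cos^2\psi\sin^2\vartheta}.
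\]
Since $\eta^2+\lambda^2\cos^2\psi=1-(b-\epsilon a)^2$, the substitution $z=\lambda\cos\psi\cos\vartheta$ turns this into the right-hand side.
\end{proof}

The remaining integrals with simple propagators follow by algebra. We write $T_{\mu\nu}=\br{\sin q_\mu\sin r_\nu}$.

\begin{lemma}\label{L:simple}
We have
\begin{gather}
E_1+E_2=-\frac A{2\pi},\qquad E_1-E_2=-\frac{\tilde A}{2\pi},\label{E:E}\\
F=2(c_1E_1+c_2E_2)=-\frac{U+\tilde U}\pi,\qquad c_1E_1-c_2E_2=-\frac{w(p+\tilde p)}{4\pi},\label{E:F}\\
E_{11}=E_{22},\qquad E_{11}+E_{12}=\frac12-\frac p\pi,\qquad E_{11}-E_{12}=\frac12-\frac{\tilde p}\pi,\label{E:EE}\\
\br{\hat r_\mu^2\sin q_\nu}=(-1)^{\mu+\nu}s_\nu E_\nu,\label{E:odd}\\
T_{\mu\mu}=c_\mu E_\mu+\tfrac14E_{11},\qquad T_{12}=T_{21}=\frac{s_1s_2}{4\delta}E_{12}.\label{E:T}
\end{gather}
\end{lemma}
\begin{proof}
The bracket is unchanged when $q$ and $r$ are exchanged. By symmetry, $\int_q\hat q_\mu^2/\hat q^2=1/2$ and $\int_q\sin q_\mu/\hat q^2=0$. We also need the following consequences of $q_\mu+r_\mu=k_\mu$:
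\begin{gather}
\hat k_\mu^2-\hat q_\mu^2-\hat r_\mu^2=2c_\mu e_\mu,\qquad e_\mu=2s_\mu\sin q_\mu-c_\mu\hat q_\mu^2=2s_\mu\sin r_\mu-c_\mu\hat r_\mu^2,\label{E:t1}\\
\hat r_\mu\cos(q_\mu/2)+\hat q_\mu\cos(r_\mu/2)=2s_\mu,\label{E:t2}\\
\sin q_\mu+\sin r_\mu=\sin k_\mu+s_\mu e_\mu,\qquad \sin q_\mu\sin r_\mu=c_\mu e_\mu+\tfrac14e_\mu^2.\label{E:t3}
\end{gather}
Lemma~\ref{L:key} with $\epsilon=0$ and its image under the tilde give \eqref{E:E}. Then \eqref{E:F} follows from \eqref{E:t1}.

The identity $e_1^2-e_2^2=\hat q_1^2\hat r^2-\hat q^2\hat r_2^2$ shows that $E_{11}=E_{22}$. By \eqref{E:t1},
\[
2\sum_\nu c_\nu E_{\mu\nu}=\hat k^2E_\mu-2\int_q\frac{e_\mu}{\hat q^2}=8\delta E_\mu+c_\mu.
\]
Summing over $\mu$ gives $4a(E_{11}+E_{12})=2a-4ap/\pi$, and \eqref{E:EE} follows.

Multiplying \eqref{E:t2} by $e_\mu$ gives $\hat r_\mu^2\sin q_\mu+\hat q_\mu^2\sin r_\mu=2s_\mu e_\mu$. This proves \eqref{E:odd} for $\mu=\nu$. The case $\mu\ne\nu$ follows because $\br{\hat r^2\sin q_\nu}=0$.

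The formula for $T_{\mu\mu}$ comes from \eqref{E:t3}. Lastly, \eqref{E:t1} yields
\[
\hat k^2\sin q_1\sin r_2=(2s_1e_1+\hat q_1^2\sin k_1)\sin r_2+(2s_2e_2+\hat r_2^2\sin k_2)\sin q_1.
\]
By \eqref{E:t3} and \eqref{E:odd}, the brackets of the two summands are
\[
s_1s_2E_{12}\pm(s_1E_1\sin k_2-s_2E_2\sin k_1).
\]
Therefore $8\delta T_{12}=2s_1s_2E_{12}$.
\end{proof}

Squared propagators occur in $V_2$ and $L_1$. We treat the first by differentiating in $\epsilon$ and the second by differentiating in $k$.

\begin{lemma}\label{L:double}
Let $g=\dfrac{(1+2x^2)(1+p)}{4(1+x^2)}$ and $H=\sum_{\mu,\nu}H_{\mu\nu}$. Then
\begin{gather}
V_2=-\frac1{4\pi^2}\int_k(U+\tilde U)\Bigl((1-w^2)(U+\tilde U)-w^2(g+\tilde g)\Bigr),\label{E:V2}\\
4\pi H=U-\frac12+\frac{w^2(1+p)}{4(1+x^2)}.\label{E:H}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{E:t1}, the last factor in the definition of $V_2$ is $(-1)^\mu\hat k^2Z$, where
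\[
Z=(1+w)c_1e_1-(1-w)c_2e_2=b(1+2x^2)(e_1+e_2)+a(1+2y^2)(e_1-e_2).
\]
Thus $V_2=\int_kF\br{(w/2+w_q)Z}$. Since $w_q$ and $w_r$ are bounded, we may differentiate \eqref{E:key} under the integral sign. At $\epsilon=0$ this gives
\[
E_2-E_1-2\br{w_q(e_1+e_2)}=\frac a{2\pi}\frac{\partial A}{\partial b}.
\]
Together with \eqref{E:dA} and \eqref{E:E}, it implies
\[
4\pi b\br{(w/2+w_q)(e_1+e_2)}=\tilde U-2y^2U-\frac{x^2y^2(1+p)}{1+x^2}.
\]
Multiply this by $1+2x^2$ and add the image of the product under the tilde. The result is
\[
4\pi\br{(w/2+w_q)Z}=(1-w^2)(U+\tilde U)-w^2(g+\tilde g),
\]
which proves \eqref{E:V2}.

For \eqref{E:H}, we take principal values with respect to small discs around $q=0$. The terms subtracted in $H_{11}+H_{22}$ and in $H_{12}$ then integrate to zero by symmetry, so
\[
H_{11}+H_{22}=\frac12\,\mathrm{p.v.}\!\int_q\frac{w_qw_r}{\hat q^2},\qquad H_{12}=\mathrm{p.v.}\!\int_q\frac{\hat q_1\hat q_2}{(\hat q^2)^2}\,\frac{\hat r_1\hat r_2}{\hat r^2}.
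\]
Both are convolutions on the torus $\R^2/4\pi\Z^2$. Direct differentiation shows that
\[
\frac{2w_q}{\hat q^2}=\partial_1\frac{\sin q_1}{\hat q^2}-\partial_2\frac{\sin q_2}{\hat q^2},\qquad
\frac{4\hat q_1\hat q_2}{(\hat q^2)^2}=-\partial_1\frac{\hat q_2\cos(q_1/2)}{\hat q^2}-\partial_2\frac{\hat q_1\cos(q_2/2)}{\hat q^2}.
\]
These identities also hold as distributions, with principal values on the left. Indeed, the boundary terms on small circles tend to zero, because $q_1^2-q_2^2$ and $q_1q_2$ have mean zero on such circles. We may therefore move the derivatives outside the convolutions. Using \eqref{E:odd} and \eqref{E:t2}, we get
\[
2(H_{11}+H_{22})=-\partial_1(s_1E_1)-\partial_2(s_2E_2),\qquad 4H_{12}=-\partial_1(s_1E_2)-\partial_2(s_2E_1),
\]
where $\partial_\mu$ now acts on $k_\mu$. Hence
\[
4\pi H=\sum_\mu\partial_\mu(s_\mu A)=aA-\frac\delta2\frac{\partial A}{\partial a}+ab\frac{\partial A}{\partial b},
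\]
and \eqref{E:dA} finishes the proof.
\end{proof}

\subsection{The outer integration}
Let $\M$ denote the mean over $k\in(0,2\pi)^2$. It agrees with $\int_k$ on the integrands of Definition~\ref{D:const}, which are periodic. For a function $\Phi(x,y)$ and a fixed $x>0$, put
\[
\Av\Phi=\frac1\pi\int_{-1}^1\Phi\Bigl(x,\frac w{2x}\Bigr)\frac{\di w}{\sqrt{1-w^2}}.
\]
We also introduce
\[
\Lambda=\log(1-e^{-t}+e^{-2t}),\qquad \Lambda_0=\log(1-e^{-t}),\qquad \Lambda_1=(2C-1)\Lambda-(2C-2)\Lambda_0.
\]
Integrals in $t$ without limits are taken over $(0,\infty)$.

\begin{lemma}\label{L:outer}
If $\Phi$ is even in $x$ and in $y$ and is integrable over $k$, then
\begin{equation}\label{E:M}
\M[\Phi]=\M[\tilde\Phi]=\frac2\pi\int_0^\infty\Av(\delta\Phi)\frac{\di x}x=\frac1\pi\int\Av(\delta\Phi)\frac{\di t}\tau.
\end{equation}
In particular, if $\Phi=\varphi$ depends on $t$ only, then
\begin{equation}\label{E:M1}
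\M[\varphi]=\frac2\pi\int\frac\varphi C\di t,\qquad \M[w^2\varphi]=\frac2\pi\int\frac{e^{-t}S}C\varphi\di t,\qquad \M[(1-w^2)\varphi]=\frac2\pi\int e^{-t}\varphi\di t.
\end{equation}
Furthermore,
\begin{equation}\label{E:M2}
\begin{aligned}
\Av\tilde p&=2x\arctan\frac1{2x}, &\qquad \Av\tilde U&=\frac\Lambda2-\Lambda_0,\\
\Av(\delta\tilde U)&=-\frac\Lambda C, & \Av\bigl((1-w^2)\delta\tilde U\bigr)&=-\Lambda_1.
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
The map $k\mapsto(x,y)$ takes $(0,2\pi)^2$ bijectively onto the region $|xy|<1/2$. Since $\di a\di b=\delta^2\di x\di y$, we have by \eqref{E:basic}
\[
\frac{\di k_1\di k_2}{4\pi^2}=\frac{2\di a\di b}{\pi^2s_1s_2}=\frac{2\delta\di x\di y}{\pi^2\sqrt{1-w^2}}.
\]
This measure is symmetric in $x$ and $y$, and \eqref{E:M} follows.

All the averages are derived from the elementary formula
\begin{equation}\label{E:Av}
\Av\frac1{1+(1-z^2)y^2}=\frac{2x}{Y(z)},\qquad Y(z)=\sqrt{4x^2+1-z^2}\qquad(0\le z\le1),
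\end{equation}
and the relations
\begin{equation}\label{E:rel}
\delta=\frac{1-\tau^2}{1+(1-\tau^2)y^2},\qquad Y(\tau)=\frac C{\cosh(t/2)},\qquad \delta w^2=2C-2-S^2\delta.
\end{equation}
They give $\Av\delta=2\tau/C$ and $\Av(\delta w^2)=2\tau e^{-t}S/C$, which proves \eqref{E:M1}. By \eqref{E:p}, integrating \eqref{E:Av} over $z$ gives $\Av\tilde p$.

Now let $0<z_0\le1$ and $Y_0=Y(z_0)$. We write $\tilde U=y^2\tilde p$ as an integral over $z$ and use partial fractions in $y^2$. Then \eqref{E:Av} yields
\[
\Av\frac{\tilde U}{1+(1-z_0^2)y^2}=\frac{2x}{Y_0}\int_0^1\frac{\di z}{Y(z)(Y(z)+Y_0)}
=\frac{2x}{z_0Y_0}\log\frac{(1+z_0)\sqrt{1+4x^2}}{2xz_0+Y_0},
\]
because the integrand has the primitive $z_0^{-1}\log\bigl((z_0+z)/(z_0Y(z)+zY_0)\bigr)$. Note that $1+4x^2=2C-1=e^{t+\Lambda}$. The choices $z_0=1$ and $z_0=\tau$ give $\Av\tilde U$ and $\Av(\delta\tilde U)$. The last average follows from these two and the third relation in \eqref{E:rel}.
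\end{proof}

\begin{lemma}\label{L:table}
We have
\begin{gather*}
\int\frac{t\di t}S=\frac{\pi^2}4,\qquad \int\frac{t^2\di t}S=\frac72\zeta(3),\qquad \int\frac{t^2\di t}C=\frac{\pi^3}8,\qquad \int\frac{t^2\di t}{1+C}=\frac{\pi^2}3,\\
\int te^{-t}\tau\di t=\frac{\pi^2}6-1,\qquad \int t^2e^{-t}\tau^2\di t=2+\frac{2\pi^2}3-6\zeta(3),\qquad \int\frac{t\di t}{2C-1}=\frac32L_{-3},\\
\int t\Lambda_0\di t=-\zeta(3),\qquad \int t\Lambda\di t=-\frac23\zeta(3),\qquad \int t\Lambda_1\di t=\frac92L_{-3}-2-\frac43\zeta(3),
\end{gather*}
and $\int t\Lambda C^{-1}\di t=-\Omega$.
\end{lemma}
\begin{proof}
The last formula is the definition of $\Omega$ with $s=e^{-t}$. The first nine follow by expanding in powers of $e^{-t}$, where we use
\[
\frac1{2C-1}=\sum_{j\ge1}(-1)^{j-1}\chi_{-3}(j)e^{-jt},\qquad \Lambda=\log(1+e^{-3t})-\log(1+e^{-t}).
\]
For the tenth, write $\Lambda_1=2C(\Lambda-\Lambda_0)-\Lambda+2\Lambda_0$. The last two terms contribute $-\frac43\zeta(3)$. We have $\Lambda-\Lambda_0=O(e^{-2t})$ at infinity, and
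\begin{equation}\label{E:dL}
\Lambda'=\frac{2S}{2C-1}-1,\qquad \Lambda_0'=\frac1{2\tau}-\frac12,\qquad 2S(\Lambda-\Lambda_0)'=e^{-t}-\frac3{2C-1}.
\end{equation}
Since $S(t-\tau)$ is a primitive of $tC$, integration by parts gives
\[
\int2tC(\Lambda-\Lambda_0)\di t=\int(\tau-t)\Bigl(e^{-t}-\frac3{2C-1}\Bigr)\di t=(2\log2-1)-2\log2-1+\frac92L_{-3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
We apply Lemmas~\ref{L:outer} and~\ref{L:table}, using $pU=t^2/(2+2C)=t^2(1-\tau^2)/4$ and
\[
\frac\tau C=\frac1S-\frac2{\sinh2t},\qquad \frac{\tau^2}C=\frac2{1+C}-\frac1C,\qquad \frac1{S^2C}=-\Bigl(\frac1S\Bigr)'-\frac1C.
\]
This produces the following list:
\begin{align*}
\M[p]&=\frac\pi4, & \M[p^2]&=\pi-\frac{\pi^2}4,\\
\M[U]&=\frac\pi8, & \M[(1-w^2)U]&=\frac\pi6-\frac1\pi,\\
\M[U^2]&=\frac\pi3-\frac{\pi^2}{16}, & \M[(1-w^2)U^2]&=\frac\pi3+\frac{1-3\zeta(3)}\pi,\\
\M[U\tilde U]&=\frac\Omega{2\pi}, & \M[(1-w^2)U\tilde U]&=\frac1\pi\Bigl(1+\frac23\zeta(3)-\frac94L_{-3}\Bigr),\\
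\M[pU]&=\frac{\pi^2}8-\frac\pi3, & \M[w^2pU]&=\frac{\pi^2}8-\frac{3\zeta(3)}\pi,\\
\M[pU/\delta]&=\frac{7\zeta(3)}{4\pi}, & \M[U\tilde U/\delta]&=\frac{\zeta(3)}{3\pi}.
\end{align*}
By \eqref{E:basic} and \eqref{E:E},
\begin{gather*}
\frac{\hat k_1^4+\hat k_2^4}{(\hat k^2)^2}=\frac{1+w^2}2,\qquad \frac{\sin^2k_1+\sin^2k_2}{\hat k^2}=1-\delta(1+w^2),\\
E_1^2+E_2^2=\frac{pU+\tilde p\tilde U}{8\pi^2\delta},\qquad w(E_1^2-E_2^2)=\frac{U\tilde U}{2\pi^2\delta}.
\end{gather*}
Inserting these and Lemma~\ref{L:simple} into Definition~\ref{D:const}, and using $\M[\Phi]=\M[\tilde\Phi]$, we find
\begin{align*}
G_1&=\frac1{4\pi}\M[(1+w^2)U], & J&=2\M\Bigl[\Bigl(\frac12-\frac p\pi\Bigr)^2\Bigr],\\
K&=\frac2{\pi^2}\M[U^2+U\tilde U], & V_3&=K-\frac1{\pi^2}\M[(1-w^2)(U^2+U\tilde U)],\\
V_1&=\frac1{4\pi^2}\M[pU/\delta], & V_4&=-\frac{V_1}4+\frac1{8\pi^2}\M[U\tilde U/\delta],\\
V_5&=V_1-\frac1{4\pi^2}\M[(1+w^2)pU], & V_6&=\frac K4-\frac1{4\pi^2}\M\bigl[w^2pU+2(\delta^{-1}-1)U\tilde U\bigr].
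\end{align*}
In the last formula we used $w^2(p\tilde U+\tilde pU)=4(x^2+y^2)U\tilde U$. These eight constants can now be read off from the list.

Next, \eqref{E:EE} gives $L_1=\M[(\frac12-\frac p\pi)H]$, since the tilde changes the sign of $H_{12}$ and fixes $H_{11}$ and $H_{22}$. Note that $(t\tau)'=\tau(1+p)$ and $S(t\tau)'=C-1+t\tau$. Hence \eqref{E:H} and \eqref{E:M1} yield
\[
L_1=\frac1{4\pi^2}\int\Bigl(\frac12-\frac p\pi\Bigr)\frac{t\tau-1+e^{-t}(t\tau)'}C\di t=\frac1{4\pi^2}\int\Bigl(\frac12-\frac p\pi\Bigr)\bigl((t\tau)'-1\bigr)\di t.
\]
Here $\int((t\tau)'-1)\di t=0$ and $2p(t\tau)'=t^2/S+(t^2\tau')'$. Therefore
\[
L_1=\frac1{4\pi^3}\Bigl(\frac{\pi^2}4-\frac74\zeta(3)\Bigr).
\]

It remains to compute $V_2$. By \eqref{E:V2},
\begin{equation}\label{E:V2b}
V_2=\frac{V_3-K}2+\frac1{2\pi^2}\M[w^2gU+w^2g\tilde U].
\end{equation}
Since $g=C(t\tau)'/(2S)$, formula \eqref{E:M1} and an integration by parts give
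\[
\M[w^2gU]=\frac1{2\pi}\int e^{-t}t\tau(t\tau)'\di t=\frac1{4\pi}\int t^2e^{-t}\tau^2\di t=\frac\pi6+\frac{1-3\zeta(3)}{2\pi}.
\]
Let $\Lambda_2=(2C+1)\Lambda-2C\Lambda_0$. By \eqref{E:M2} and \eqref{E:dL},
\[
\Av(w^2\delta\tilde U)=\Lambda_1-\frac\Lambda C=\frac{C-1}C\Lambda_2,\qquad \tau\Lambda_2'=\Lambda_1-\Lambda+e^{-t}-\frac2{2C-1}.
\]
It follows from \eqref{E:M} and Lemma~\ref{L:table} that
\[
\M[w^2g\tilde U]=\frac1{2\pi}\int(t\tau)'\Lambda_2\di t=-\frac1{2\pi}\int t\tau\Lambda_2'\di t=\frac1{2\pi}\Bigl(1+\frac23\zeta(3)-\frac32L_{-3}\Bigr).
\]
With these two values, \eqref{E:V2b} becomes the stated formula for $V_2$.
\end{proof}

\section{Removing the infrared regulator}\label{S:IR}
We now turn to Theorem~\ref{T:W2}. Write $T^h_{\mu\nu}(k)=\br{\sin q_\mu\sin r_\nu}_h$ and $\ell=\log(32/h)$. The classical expression of $I(h)$ as a complete elliptic integral gives \cite[Eq.~(A.76)]{CP}
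\begin{equation}\label{E:I}
I(h)=\frac\ell{4\pi}+O(h\ell)\qquad(h\to0).
\end{equation}
We cut the square $[-\pi,\pi]^2$ along the circle $|k|=\kappa$, where $\kappa=h^{1/4}$, and split
\[
128\pi^3\int_k\frac{\sum_{\mu,\nu}T^h_{\mu\nu}(k)^2}{\hat k^2+h}=\mathcal I_{\mathrm{out}}+\mathcal I_{\mathrm{in}}
\]
accordingly. Put $t_0=\log(32/\kappa^2)$ and
\[
\Pi(z)=\frac{z^3}3+(1-\pi)z^2+(\pi^2-2\pi+2)z,\qquad\text{so that}\quad \frac{\di\Pi}{\di z}=(z+1-\pi)^2+1.
\]

\begin{lemma}\label{L:out}
As $h\to0$, we have $\mathcal I_{\mathrm{out}}=\Pi(t_0)+\frac92\zeta(3)+9L_{-3}-4\pi-2+o(1)$.
\end{lemma}
\begin{proof}
The function $T^h_{\mu\nu}$ is the convolution of $f^h_\mu$ and $f^h_\nu$, where $f^h_\mu(q)=\sin q_\mu/(\hat q^2+h)$. On $[-\pi,\pi]^2$ we have $f^h_\mu=O(|q|^{-1})$ and $f^h_\mu-f^0_\mu=O(h^{1/4}|q|^{-3/2})$. For $|k|\ge\kappa$ it follows that $T_{\mu\nu}=O(\ell)$ and
\[
T^h_{\mu\nu}-T_{\mu\nu}=O(h^{1/4}|k|^{-1/2})=O(h^{1/8}).
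\]
Setting $h=0$ in the integrand thus changes $\mathcal I_{\mathrm{out}}$ by $O(h^{1/8}\ell^3)$.

Let $X=\sqrt8/\kappa$, so that $t_0=\log4X^2$. On the curve $\max(|x|,|y|)=X$ we have $|k|=\kappa(1+O(\kappa^2))$ by \eqref{E:basic}. At a further cost of $O(\kappa^2\ell^2)$, we may therefore integrate over the region $|x|,|y|\le X$.

Put $m=p+2U=t\coth t$. By Lemma~\ref{L:simple},
\begin{align*}
32\pi^2\sum_{\mu,\nu}T_{\mu\nu}^2&=16\pi^2\bigl((T_{11}+T_{22})^2+(T_{11}-T_{22})^2+4T_{12}^2\bigr)\\
&=(\pi-m-\tilde m)^2+w^2(p+\tilde p)^2+(1-w^2)(p-\tilde p)^2\\
&=(\pi-2)^2+\Xi+\tilde\Xi,
\end{align*}
where
\[
\Xi=m^2+p^2-2-2\pi(m-1)+4U\tilde p+12U\tilde U.
\]
We divide by $\hat k^2=8\delta$ and apply \eqref{E:M}. For fixed $w$, the variable $x$ runs from $|w|/(2X)$ to $X$, and $\Av\log(2X^2/|w|)=t_0$. So the constant term contributes $(\pi-2)^2t_0$. In the term $\Xi$, the condition $|y|\le X$ matters only for $x<1/(2X)$, where $\Xi=O(x)$. Dropping it, we obtain
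\[
\mathcal I_{\mathrm{out}}=(\pi-2)^2t_0+\int_0^{t_0}\Av\Xi\,\frac{\di t}\tau+o(1).
\]
With $\upsilon=1/\tau$, one has
\[
\frac{m^2+p^2-2}\tau=t^2\coth t+(t^2\upsilon'-2t\upsilon)',\qquad \frac{m-1}\tau=t-(t\upsilon)'.
\]
Up to $o(1)$, the integrals of these two functions over $(0,t_0)$ are
\[
\frac{t_0^3}3+\frac{\zeta(3)}2-2t_0+6\qquad\text{and}\qquad \frac{t_0^2}2-t_0+2.
\]
For the term $4U\tilde p$, we use \eqref{E:M2} and integrate by parts, with the primitive $8t\cosh(t/2)-16x$ of $4tx$:
\[
\int_0^{t_0}4tx\arctan\frac1{2x}\di t=4t_0-8+\int_0^{t_0}\Bigl(2t+\frac{6t-8S}{2C-1}\Bigr)\di t+o(1)=t_0^2+9L_{-3}-8+o(1).
\]
The term $12U\tilde U$ contributes $12\pi\M[U\tilde U/\delta]+o(1)=4\zeta(3)+o(1)$. Collecting the contributions gives the lemma.
\end{proof}

For small $k$, we compare with the continuum, as Caracciolo and Pelissetto do. The main term of \eqref{E:small} below is their formula \cite[Eq.~(A.110)]{CP}. We derive it again because we need an error bound.

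\begin{lemma}\label{L:in}
As $h\to0$, we have $\mathcal I_{\mathrm{in}}=\Pi(\ell)-\Pi(t_0)-3L_{-3}(\ell+3-\pi)+\frac{34}9\zeta(3)+o(1)$.
\end{lemma}
\begin{proof}
Let $0<|k|\le\kappa$. In this proof, $t>0$ is defined by $|k|^2=2h(C-1)$, and we keep the abbreviations $p=t/S$ and $m=t\coth t$. Integration by parts and \eqref{E:I} give
\[
T^h_{\mu\nu}(0)=-\frac{\delta_{\mu\nu}}2\int_q\frac{\cos q_1}{\hat q^2+h}=-\delta_{\mu\nu}\frac{\ell-\pi}{8\pi}+O(h\ell),
\]
where $\delta_{\mu\nu}$ is the Kronecker symbol. Write $\nabla f(q)=f(q)-f(q-k)$. Since $f^h_\mu$ is odd,
\[
T^h_{\mu\nu}(k)-T^h_{\mu\nu}(0)=\frac12\int_q\nabla f^h_\mu\,\nabla f^h_\nu.
\]
Let $f^c_\mu(q)=q_\mu/(|q|^2+h)$. We compute the corresponding integral for $f^c_\mu$ over a large disc, combining the denominators with a Feynman parameter $z$. With $M=h+z(1-z)|k|^2$, the limit is
\begin{align*}
\frac12\int_{\R^2}\nabla f^c_\mu\,\nabla f^c_\nu\frac{\di^2q}{4\pi^2}&=\frac1{8\pi}\int_0^1\Bigl(\delta_{\mu\nu}\log\frac Mh+\frac{2z(1-z)k_\mu k_\nu}M\Bigr)\di z\\
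&=\frac1{8\pi}\Bigl(\delta_{\mu\nu}(m+p-2)+2(1-p)\frac{k_\mu k_\nu}{|k|^2}\Bigr).
\end{align*}
In particular, the $L^2$-norm of $\nabla f^c_\mu$ is $O(\sqrt\ell)$. Its $L^2$-norm outside $[-\pi,\pi]^2$ is $O(|k|)$. Moreover,
\[
f^h_\mu-f^c_\mu=\frac{\sin q_\mu-q_\mu}{\hat q^2+h}+\frac{q_\mu(|q|^2-\hat q^2)}{(\hat q^2+h)(|q|^2+h)}
\]
has bounded gradient on $[-\pi-1,\pi+1]^2$, uniformly in $h$. So $\nabla f^h_\mu-\nabla f^c_\mu=O(|k|)$ on $[-\pi,\pi]^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{E:small}
8\pi T^h_{\mu\nu}(k)=\delta_{\mu\nu}(m+p-2+\pi-\ell)+2(1-p)\frac{k_\mu k_\nu}{|k|^2}+O(\kappa\ell).
\end{equation}

Put $\ell_*=\ell+1-\pi$. The main term of \eqref{E:small} is a symmetric matrix with eigenvalues $m-\ell_*\pm(1-p)$. Also $\hat k^2+h=h(2C-1)(1+O(\kappa^2))$, and the circle $|k|=\kappa$ corresponds to $t=t_1+O(h^{1/2})$, where $t_1=\ell-t_0$. Hence
\[
\mathcal I_{\mathrm{in}}=\int_0^{t_1}\bigl((\ell_*-m)^2+(1-p)^2\bigr)\frac{2S\di t}{2C-1}+o(1).
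\]
By Lemma~\ref{L:table}, the integrals of $1$, $m$ and $p$ against $2S\di t/(2C-1)$ over $(0,t_1)$ are $t_1$, $\frac12t_1^2+\frac32L_{-3}$ and $3L_{-3}$, with exponentially small errors. For the remaining term we use
\[
\frac{2S(m^2+p^2)}{2C-1}=t^2\Bigl(1+2\Bigl(\frac1\tau-1\Bigr)+\frac23(\tau-1)-\frac53\Lambda'\Bigr).
\]
Expanding in powers of $e^{-t}$ gives $\int t^2(1/\tau-1)\di t=4\zeta(3)$ and $\int t^2(\tau-1)\di t=-3\zeta(3)$, while $\int t^2\Lambda'\di t=-2\int t\Lambda\di t=\frac43\zeta(3)$. So this term contributes $\frac13t_1^3+\frac{34}9\zeta(3)+o(1)$. Altogether,
\[
\mathcal I_{\mathrm{in}}=\int_0^{t_1}\bigl((\ell_*-t)^2+1\bigr)\di t-3L_{-3}(\ell_*+2)+\frac{34}9\zeta(3)+o(1),
\]
and the last integral equals $\Pi(\ell)-\Pi(t_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:W2}]
In the definition of $R$, rescale $k$ and $q$ by $\sqrt h$. The integrand is dominated by a multiple of its continuum analogue, provided $k-q\in[-\frac{3\pi}2,\frac{3\pi}2]^2$ before rescaling. On the rest of the domain, $k$ and $q$ are bounded away from $0$, and the contribution is $O(h\ell)$. So the limit is the continuum integral. With the notation of the preceding proof, the continuum analogue of $\br1_h$ is $\int_0^1\di z/(4\pi M)=p/(4\pi h)$. Thus
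\[
R=\frac1{16\pi^2}\int\frac{2Sp\di t}{2C-1}=\frac{3L_{-3}}{16\pi^2}.
\]
By this and \eqref{E:I}, the quantity subtracted from the integral in the definition of $\widehat W_2$ is
\[
\frac{\Pi(\ell)-3L_{-3}\ell}{128\pi^3}+o(1).
\]
On the other hand, Lemmas~\ref{L:out} and~\ref{L:in} give
\[
\mathcal I_{\mathrm{out}}+\mathcal I_{\mathrm{in}}=\Pi(\ell)-3L_{-3}\ell+\frac{149}{18}\zeta(3)+3\pi L_{-3}-4\pi-2+o(1).\qedhere
\]
\end{proof}

\section{Trilogarithms and proof of Theorem~\ref{T:beta}}\label{S:trilog}
We use the principal branches of $\log$, $\Li_2$ and $\Li_3$. For $z\notin[0,\infty)$, the inversion formulas \cite{Lewin} state that
\begin{equation}\label{E:inv}
\begin{aligned}
\Li_2(z)+\Li_2(1/z)&=-\frac{\pi^2}6-\frac12\log^2(-z),\\
\Li_3(z)-\Li_3(1/z)&=-\frac{\pi^2}6\log(-z)-\frac16\log^3(-z).
\end{aligned}
\end{equation}
The reduction below is the standard one for a product of two logarithms, also found in \cite{Lewin}.

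\begin{lemma}\label{L:Omega}
The constant $\Omega$ satisfies \eqref{E:Omega}.
\end{lemma}
\begin{proof}
Let $\omega=e^{\pi i/3}$, $l_1=\log s$, $l_2=\log(1-\omega s)$ and $l_3=l_1-l_2$. Since $|1-\omega s|^2=1-s+s^2$,
\[
\Omega=\Im\int_0^1(l_1^2+l_2^2-l_3^2)\di\log\frac{s-i}{s+i}.
\]
Define
\[
z_1^\pm=\mp is,\qquad z_2^\pm=\frac{1-\omega s}{1\mp i\omega},\qquad z_3^\pm=\frac{z_1^\pm}{z_2^\pm}.
\]
For each $j$, we have $\di\log z_j^\pm=\di l_j$, and $(1-z_j^+)/(1-z_j^-)$ is a constant multiple of $(s-i)/(s+i)$. For $0<s\le1$, we have $|z_2^+|<1$, and the other five functions avoid the positive real axis. So a primitive of $l_j^2\di\log\frac{s-i}{s+i}$ is $\Psi(l_j,z_j^+)-\Psi(l_j,z_j^-)$, where
\[
\Psi(l,z)=l^2\log(1-z)+2l\Li_2(z)-2\Li_3(z).
\]
The term $j=1$ contributes $4\Im\Li_3(i)=\pi^3/8$. For the other two, the endpoint values are $z_3^\pm(0)=0$, $l_2(0)=0$, $l_3(1)=-l_2(1)=\pi i/3$ and
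\begin{align*}
z_2^+(0)&=\rho e^{\pi i/12}, & z_2^+(1)&=\rho e^{-\pi i/4}, & z_3^+(1)&=\rho^{-1}e^{-\pi i/4},\\
z_2^-(0)&=\rho^{-1}e^{-5\pi i/12}, & z_2^-(1)&=\rho^{-1}e^{-3\pi i/4}, & z_3^-(1)&=\rho e^{-3\pi i/4}.
\end{align*}
At $s=1$, the numbers $1-z_2^+$, $1-z_2^-$, $1-z_3^+$, $1-z_3^-$ have arguments $\pi/6$, $\pi/6$, $7\pi/12$, $\pi/12$. Hence the logarithms contribute $\pi^3/18$. By \eqref{E:inv} and complex conjugation, the dilogarithms contribute
\[
\frac{2\pi}3\Re\bigl(\Li_2(z_2^-)+\Li_2(z_3^-)-\Li_2(z_2^+)-\Li_2(z_3^+)\bigr)\Big|_{s=1}=\frac\pi3\Bigl(\frac{\pi^2}{16}-\frac{9\pi^2}{16}\Bigr)=-\frac{\pi^3}6.
\]
For $0<\theta<\pi$, formula \eqref{E:inv} also gives
\[
\Im\Li_3(\rho^{-1}e^{-i\theta})=\Im\Li_3(\rho e^{i\theta})-(\pi-\theta)\Bigl(\frac{\pi^2}6+\frac{\log^2\rho}2\Bigr)+\frac{(\pi-\theta)^3}6.
\]
We apply it with $\theta=\pi/4$, $3\pi/4$, $5\pi/12$, which occur with coefficients $2$, $2$, $-2$. The trilogarithms then contribute the first line of \eqref{E:Omega}, plus
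\[
-\frac{5\pi}{12}\log^2\rho-\frac{307\pi^3}{5184}.
\]
Since $\frac18+\frac1{18}-\frac16-\frac{307}{5184}=-\frac{235}{5184}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:beta}]
Sorting \eqref{E:b4} by powers of $n$, we get
\begin{align*}
B_2&=\frac{\pi^2}4-4\pi^2G_1+\pi^3(K-2V_3+4V_2),\\
B_1&=\frac52+\frac\pi2+\frac{\pi^3}6+\frac{73}{12}\zeta(3)-8\pi^2(3-\pi)R\\
&\quad+\pi^3\Bigl(\frac J3-12G_1-\frac83L_1-K+2V_3+8(V_1+2V_4-V_5-V_6-8W_2)\Bigr),\\
B_0&=\frac12+\pi+\frac{\pi^2}4-\frac{\pi^3}4-\frac32\zeta(3)-\frac{4\pi^3}3J.
\end{align*}
By Theorem~\ref{T:W2}, we have $128\pi^3W_2=13\zeta(3)+3\pi L_{-3}-4\pi-2$. Inserting this, the value of $R$ and Theorem~\ref{T:Main} gives the stated coefficients. The formula for $\Omega$ is Lemma~\ref{L:Omega}.
\end{proof}

\begin{remark}
The exact values agree with Table~\ref{Ta:num}. Theorem~\ref{T:beta} gives
\[
B_2=-1.0150696\ldots,\qquad B_1=-5.916808\ldots,\qquad B_0=-9.0937547\ldots,
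\]
in accordance with \cite[Eqs.~(3.49)--(3.51)]{Shin}. There is one small discrepancy in the literature. Table~1 of \cite{Shin} lists $0.0006923019(1)$ for the limit that we call $\widehat W_2$, whereas Theorem~\ref{T:W2} gives $0.00069229\ldots$. Shin's later value of $W_2$, which is the one in our Table~\ref{Ta:num}, matches the theorem.
\end{remark}

\section{Concluding remarks}
The same twelve constants determine the four-loop anomalous dimension of the field, and the corresponding corrections to the correlation length and the susceptibilities \cite[Sects.~2 and~3]{CP}. All of these quantities now have closed forms. Our computation works because each integrand is a product of at most two one-loop integrals, and each of those splits into a part governed by $x$ and a part governed by $y$. Lemma~\ref{L:key} holds for every anisotropy, although we needed it only to first order in $\epsilon$, so it may be of use for the model with unequal couplings. We have not investigated the integrals that arise at five loops. Nor do we know whether $\Omega$ can be written in terms of logarithms and Dirichlet $L$-values alone.

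\end{document}
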